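\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Whitehead graphs and irreducible generating tuples\\ of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dutra and Weidmann proved that a generating tuple of a sufficiently large Fuchsian group is irreducible if it is the image of a rigid generating tuple under a special almost orbifold cover. They also proved that its Nielsen class determines the cover and the class of the rigid tuple.

We give a short proof of both theorems. A closed geodesic whose image has finite order must make a full turn around the puncture of the cover, and a Whitehead graph argument shows that an entry of a rigid tuple cannot do so.
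\end{abstract}

\section{Introduction}

Two $n$-tuples in a group $G$ are \emph{Nielsen equivalent} if the corresponding homomorphisms $F_n\to G$ differ by an automorphism of $F_n$. We write $[T]$ for the class of $T$. A tuple is \emph{reducible} if it is equivalent to one with a trivial entry, and \emph{irreducible} otherwise.

Minimal generating tuples of surface groups and Fuchsian groups have been studied by Zieschang \cite{Zie}, by Rosenberger, and by Lustig and Moriah; see \cite{LM}. Louder \cite{Lou} showed that a closed surface group has no other irreducible generating tuples. Fuchsian groups with torsion often do. These tuples were described by Dutra \cite{Dut} and by Dutra and Weidmann \cite{DW}, whose terminology we now recall.

All orbifolds are connected and two-dimensional, and their only singularities are cone points. They need not be orientable. A closed orbifold is \emph{sufficiently large} unless it is a sphere with at most three cone points or a projective plane with at most one.

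\begin{definition}
Let $\OO$ be a closed orbifold, $x\in\OO$ a point of order $m\ge1$, and $D$ a disk about $x$ containing no other cone point. Take a finite orbifold cover of $\OO\setminus\operatorname{int}D$ and cap all but one of its boundary circles with orbifold covers of $D$. The resulting map $\eta:\OO'\to\OO$ is an \emph{almost orbifold cover}. Let $d$ be the degree of $\partial\OO'\to\partial D$. We call $\eta$ \emph{special} if $d<m$ and $d\nmid m$.
\end{definition}

To remove the choice of $D$, attach the $d$-fold cover of $D\setminus\{x\}$ to $\partial\OO'$. This gives a once-punctured orbifold $X$ with $\pi_1^o(X)=\pi_1^o(\OO')$, and an extension $\eta:X\to\OO$.

\begin{definition}
A generating tuple $T'$ of $\pi_1^o(\OO')$ is \emph{rigid} if no tuple in $[T']$ has an entry representing $\partial\OO'$. A \emph{special marking} of $\OO$ is a pair $(\eta,[T'])$ with $\eta$ special and $T'$ rigid. It \emph{represents} $[\eta_*(T')]$. Two special markings $(\eta_i,[T_i'])$, $i=1,2$, are \emph{equivalent} if there is an orbifold homeomorphism $\varphi:X_1\to X_2$ with $\eta_2\varphi=\eta_1$ and $[\varphi_*(T_1')]=[T_2']$.
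\end{definition}

\begin{example}
Let $\OO=S^2(2,2,2,m)$ with $m\ge3$ odd. The double cover branched over the four cone points gives a special almost orbifold cover in which $X$ is a punctured torus and $d=2$. Every basis of $\pi_1(X)$ is rigid, since the boundary is null-homologous.
\end{example}

The purpose of this paper is to give a short proof of the two main results of \cite{DW}.

\begin{theorem}[Dutra--Weidmann]\label{thm:irr}
If $(\eta,[T'])$ is a special marking of a sufficiently large orbifold, then $\eta_*(T')$ is irreducible.
\end{theorem}

\begin{theorem}[Dutra--Weidmann]\label{thm:uniq}
Two special markings of a sufficiently large orbifold that represent the same Nielsen class are equivalent.
\end{theorem}

Theorem~\ref{thm:irr} is \cite[Theorem 1.9]{DW} without the hypothesis that $\eta_*$ is onto. In \cite[Theorem 1.8]{DW}, uniqueness is stated together with an earlier existence theorem of Dutra. Call a generating tuple of $\pi_1^o(\OO)$ \emph{standard} if it is equivalent to the image of a minimal generating tuple under an almost orbifold cover of degree one, where $m\ge2$ unless $\OO$ is a surface. Dutra's theorem says that, for sufficiently large $\OO$, every irreducible non-standard generating tuple is represented by a special marking.\footnote{This is the form in which \cite{Dut} is quoted and used in \cite{DW}. The statement in the preprint of \cite{Dut} does not mention rigidity.} As in \cite{DW}, that theorem is quoted and not reproved. It is used only for the existence clause of the following statement.

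\begin{corollary}
Let $\OO$ be sufficiently large. Every irreducible non-standard generating tuple of $\pi_1^o(\OO)$ is represented by exactly one special marking, up to equivalence.
\end{corollary}

\section{Strategy of proof}

The proof in \cite{DW} considers all marked graphs of groups that represent a given Nielsen class, and compares the outcomes of every pair of competing folds. This is done first for small pieces of $\OO$ and then for $\OO$ itself, using the machinery of \cite{Dut}. We instead study one element at a time, and show that \emph{$\eta_*$ preserves the order of every entry of a rigid tuple}. Theorem~\ref{thm:irr} follows at once.

The reason is as follows. The map induced by $\eta$ on universal covers is locally injective except at the lifts of the puncture. There a path has to make $m/d>1$ turns before its image closes up. So a closed geodesic of $X$ whose image has finite order should make a full turn around the puncture. Section~\ref{sec:global} proves this using walls in a square complex. Section~\ref{sec:cusp} shows that an entry of a rigid tuple makes no such turn. That argument examines one fold in one folding sequence.

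For uniqueness, the orders of the entries determine the group $\pi_1^o(X)$. The boundary curve of a second marking makes no full turn either, so the peripheral subgroups are determined. These determine the walls, and the walls determine $\eta$.

Several ideas are borrowed. Minsky \cite{Mi} observed that Whitehead's cut vertex lemma \cite{Wh} keeps primitive elements from winding far around a puncture, and Nair \cite{Na} applied this to cone surfaces. Our use of the last fold follows the proof of Whitehead's lemma by Heusener and Weidmann \cite{HW}, which Lyman \cite{Ly} extended to graphs of groups. Reading off an elliptic generator from a fold also occurs in \cite[Lemma 3.3]{DW}. The treatment of a second boundary curve adapts arguments of Otal \cite{Ot} and of Cashen and Macura \cite{CM}. Cutting $\OO$ into small pieces is as in \cite{Lou,Dut}, and square complexes are central to \cite{Lou}.

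The proofs of Theorems~\ref{thm:irr} and~\ref{thm:uniq} use no result of \cite{Lou,Dut,DW}. They need only Grushko's theorem and standard facts about folds, CAT(0) square complexes and Fuchsian groups.

\section{The picture at the cusp}\label{sec:cusp}

In this section $X=\HH/H$ is a hyperbolic orbifold of finite area with one puncture. It has cone points of orders $m_1,\dots,m_r$, and the fundamental group of its underlying surface has rank $h$. We assume $2h+r\ge3$, which excludes only the plane with two cone points.

A \emph{cusp} is a parabolic fixed point of $H$. The cusps form one orbit. In the upper half-plane we arrange that $\infty$ is a cusp whose stabilizer is generated by the boundary element $c:z\mapsto z+1$. Glide reflections count as hyperbolic elements.

\subsection{Cut systems and wrapping geodesics}

A \emph{cut system} consists of $h+r$ disjoint simple arcs from the puncture to itself that cut $X$ into $r$ monogons, each containing one cone point, and one polygon with $2h+r$ sides. Fix a lift $\Delta$ of this polygon. Then
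\[
H=\langle a_1\rangle*\dots*\langle a_h\rangle*\langle s_1\rangle*\dots*\langle s_r\rangle ,
\]
where the $a_i$ pair sides of $\Delta$, and $s_j$ is the rotation through $2\pi/m_j$ about the adjacent lift of the $j$th cone point. Going around the puncture spells a conjugate of $c$ as a word in which each $s_j$ occurs exactly once, with exponent $\pm1$.

\begin{lemma}\label{lem:rigid}
A rigid generating tuple of $H$ is irreducible and is equivalent to a tuple
\[
(a_1,\dots,a_h,s_1^{\nu_1},\dots,s_r^{\nu_r}).
\]
In any such tuple $\nu_j\not\equiv\pm1\pmod{m_j}$ for all $j$. In particular all $m_j\ge3$.
\end{lemma}

\begin{proof}
A trivial entry of a generating tuple can be changed into $c$ by Nielsen moves, so a rigid tuple is irreducible. By Grushko's theorem \cite{Gr} it is equivalent to a tuple whose entries lie in the free factors, and the Euclidean algorithm gives the stated form. The entries other than $s_j^{\nu_j}$ generate the other factors. So if $\nu_j\equiv\pm1$, we can use them to change $s_j^{\nu_j}$ into a conjugate of $c^{\pm1}$.
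\end{proof}

For the rest of the section we assume that all $m_j\ge3$.

\begin{definition}
A geodesic of $\HH$ \emph{wraps} if one of its $H$-translates has endpoints $u,v\in\mathbb R$ with
\begin{equation}\label{eq:wrap}
u<\xi<\xi+1<v,
\end{equation}
where $\xi$ is not a cusp and the geodesic from $\infty$ to $\xi$ crosses none of its own $H$-translates. An element of $H$ \emph{wraps} if it is hyperbolic and its axis wraps.
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{prop:cusp}
\leavevmode
\begin{enumerate}
\item[(i)] An entry of a rigid generating tuple of $H$ is not parabolic and does not wrap.
\item[(ii)] Identify $H$ in any way with the fundamental group of a compact orbifold $Y$ with one boundary circle. Then an element representing $\partial Y$ does not wrap.
\end{enumerate}
\end{proposition}

\subsection{Whitehead graphs}

By our assumptions cut systems can be taken to be geodesic. The lifts of the arcs cut $\HH$ into \emph{tiles}. The translates of $\Delta$ are the \emph{central tiles}, and they have trivial stabilizers. The others are the \emph{cone tiles}, which are regular ideal $m_j$-gons. Let $S$ be the dual tree, whose vertices are the tiles and whose edges are their sides. No nontrivial element of $H$ preserves an edge, and $S/H$ is a rose with $h$ petals and $r$ spikes.

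An element $g$ of infinite order has an axis $A$ in $S$. It consists of the tiles crossed by the axis of $g$ in $\HH$, or of the tiles at the cusp fixed by $g$. The \emph{Whitehead graph} $W(P)$ of a tile $P$ has the sides of $P$ as vertices, two sides being joined if some translate of $A$ contains both. A \emph{corner} of $P$ is a pair of adjacent sides, and it is \emph{taken} if it is an edge of $W(P)$. We call the cut system \emph{taut} for $g$ if
\begin{enumerate}
\item[(W1)] $W(\Delta)$ is connected and has no cut vertex, and
\item[(W2)] every corner of every cone tile is taken.
\end{enumerate}

\begin{lemma}\label{lem:taut}
If $g$ is parabolic or wraps, then some cut system is taut for $g$.
\end{lemma}

\begin{proof}
If $g$ is parabolic then all corners are taken, and any cut system will do. So assume that the axis of $g$ satisfies \eqref{eq:wrap}.

Consider first an arbitrary cut system, and put $N=2(h+r)$. The vertical sides stand over points $\dots<t_0<t_1<\cdots$ with $t_{k+N}=t_k+1$, numbered so that $t_0<\xi<t_1$. Let $C_k$ be the corner formed by the sides over $t_k$ and $t_{k+1}$. Then $C_0,\dots,C_{N-1}$ represent each orbit of corners exactly once. We note two facts.
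\begin{enumerate}
\item[(a)] The axis crosses the sides over $t_1,\dots,t_N$ in succession, so $C_1,\dots,C_{N-1}$ are taken.
\item[(b)] The corner $C_0$ belongs to a central tile.
\end{enumerate}
Fact (a) is immediate from \eqref{eq:wrap}. If (b) fails, use a disk model centered at the cone point, with $\infty$ at angle $0$, and put $\varepsilon=2\pi/m_j$. Then $\xi$ is at an angle $\theta\in(\varepsilon,2\pi-\varepsilon)$. So the geodesic from $0$ to $\theta$ crosses its translate from $\varepsilon$ to $\theta+\varepsilon$, contrary to the choice of $\xi$.

Thus (W2) always holds. Number the sides of $\Delta$ cyclically as $e_1,\dots,e_n$, so that the corner $\{e_n,e_1\}$ is in the orbit of $C_0$, and let $o$ be the ideal vertex at this corner. Then $W(\Delta)$ contains the path $e_1,\dots,e_n$.

For a geodesic $e$ joining two cusps, let $|e|$ be the finite number of translates of the axis that cross it. Choose the cut system so that the sum of $|e|$ over its arcs is minimal, and suppose that (W1) fails. Then for some $1<i<n$ no edge of $W(\Delta)$ joins $\{e_1,\dots,e_{i-1}\}$ to $\{e_{i+1},\dots,e_n\}$. Let $p'$ and $p''$ be the ideal vertices that $e_i$ shares with $e_{i-1}$ and $e_{i+1}$, and put $e'=[o,p']$ and $e''=[o,p'']$. No translate of the axis crosses both $e'$ and $e''$, while each of them is crossed by some translate. Hence
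\[
|e_i|=|e'|+|e''|,\qquad |e'|,|e''|>0 .
\]

\emph{Case 1: $e_i$ is paired with a side $e_j$ of $\Delta$.} By symmetry assume $j>i$. As $|e''|<|e_j|$, we have $e''\ne e_j$, so $e''$ is a diagonal separating $e_i$ from $e_j$. Cut $\Delta$ along $e''$ and glue $e_i$ to $e_j$. This gives a cut system with $e''$ in place of $e_i$, contradicting minimality.

\emph{Case 2: $e_i$ is a side of a cone tile $P$.} Let $s\in H$ be the rotation of $P$ with $sp'=p''$. The arcs $e'$ and $e''$ bound a bigon in $X$ around the cone point, in which $e_i$ is the loop based at one vertex. Replacing it by the loop $e^*=[o,so]$ based at the other vertex gives another cut system. The consecutive corners at $p''$ of $\Delta$, $P$ and $s\Delta$ all lie outside the orbit of $C_0$. So by (a) a single translate of the axis crosses $e_{i+1}$, $e_i$, $se_i$ and $se_{i-1}$. It therefore crosses both $e''$ and $se'$. Since $e^*$, $e''$ and $se'$ bound an ideal triangle,
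\[
|e^*|\le|e''|+|e'|-2<|e_i|,
\]
again contradicting minimality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cusp}}

\begin{proof}[Proof of (i)]
Suppose that $(g_1,\dots,g_{h+r})$ is rigid and that $g=g_1$ is parabolic or wraps. Choose a cut system that is taut for $g$, and a central vertex $w_0$ on the axis $A\subset S$. By (W1) the translates of $A$ cover $S$.

Let $F$ be free on $y_1,\dots,y_{h+r}$, and define $\psi:F\to H$ by $\psi(y_i)=g_i$. Subdivide the Cayley tree of $F$ to get a tree $R_0$ with a $\psi$-equivariant map to $S$ that takes each segment $[1,y_i]$ isomorphically onto $[w_0,g_iw_0]$. This is possible because $g_i\ne1$. The axis of $y_1$ maps isomorphically onto $A$.

If two edges at a vertex have the same image in $S$ and lie in different $F$-orbits, fold them equivariantly \cite{St,BF}. The result is again an $F$-tree with trivial edge stabilizers, and it has fewer orbits of edges. Folding as long as possible gives
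\[
R_0\to R_1\to\dots\to R_k\to S .
\]
Two edges at a vertex of $R_k$ with the same image differ by an element of $\ker\psi$. So $R_k/\ker\psi$ immerses onto the tree $S$, and is therefore equal to it. Hence $R_k/F=S/H$, and $\psi$ maps vertex stabilizers onto vertex stabilizers.

Now $F$ has rank $h+r$ and is the free product of the vertex groups of $R_k/F$ and a free group of rank $h$. So the central vertex group is trivial and the $r$ cone vertex groups are infinite cyclic. Their generators, together with stable letters, form a basis of $F$ that maps to a tuple $(a_1,\dots,a_h,s_1^{\nu_1},\dots,s_r^{\nu_r})$. By Lemma~\ref{lem:rigid}:
\begin{enumerate}
\item[($*$)] If $t$ generates the stabilizer of a cone vertex of $R_k$, then $\psi(t)$ does not take a side of the corresponding tile to an adjacent side.
\end{enumerate}
A nontrivial element of $F$ fixes at most one vertex of each $R_i$. Therefore:
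\begin{enumerate}
\item[($**$)] An element that commutes with a nontrivial element of a vertex stabilizer $F_z$ fixes $z$.
\end{enumerate}

The axis of $y_1$ in each $R_i$ still maps isomorphically onto $A$. Let $\Gamma_i$ be its image in $R_i/F$. Then $\Gamma_0$ is a circle, while $\Gamma_k=S/H$ has a vertex of valence $2h+r\ge3$. Take the last $i$ for which $\Gamma_i\to S/H$ is not an isomorphism. The next fold identifies edges $e,e'$ with a common origin and terminal vertices $z\ne z'$. Let $w$ be the image of $z$ and $z'$ in $R_k$. The surjection $\Gamma_i\to\Gamma_{i+1}=S/H$ can identify only the orbits $[e],[e']$ and the orbits $[z],[z']$. This leaves three cases.

\emph{Case 1: $[z]$ and $[z']$ are distinct vertices of $\Gamma_i$, and $w$ is central.} The edge germs of $\Gamma_i$ at $[z]$ and at $[z']$ give two sets $B,B'$ of sides of $\Delta$. Together they contain all sides, and they share at most one. Every edge of $W(\Delta)$ has both ends in $B$ or both ends in $B'$. Both kinds of edge occur, so $|B|,|B'|\ge2$. Deleting $B\cap B'$ therefore disconnects $W(\Delta)$, contrary to (W1).

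\emph{Case 2: $[z]$ and $[z']$ are distinct vertices of $\Gamma_i$, and $w$ is a cone vertex.} At most two edges of $\Gamma_i$ lie over the spike, so $[z]$ and $[z']$ both have valence one in $\Gamma_i$. Translates of the axis pass through $z$ and $z'$, so $F_z$ and $F_{z'}$ are nontrivial. Both lie in the cyclic group $F_w$. By ($**$) the group $F_{z'}$ fixes $z$ as well as $z'$, which is impossible.

\emph{Case 3: $z'=tz$ for some $t\in F$, and $[e],[e']$ both lie in $\Gamma_i$.} Then $1\ne t\in F_w$, so $w$ is a cone vertex. As $t$ moves $z$, ($**$) gives $F_z=1$. The image of $z$ in $R_{i+1}$ has stabilizer $\langle F_z,t\rangle=\langle t\rangle$, and by ($**$) this contains $F_w$. So $t$ generates $F_w$. The only edges at $z$ that lie over $\Gamma_i$ are $e$ and $t^{-1}e'$, and their images in $S$ differ by $\psi(t)$. Hence every edge of the Whitehead graph of this cone tile joins two sides that differ by $\psi(t)$. Now (W2) contradicts ($*$).
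\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $b$ represents $\partial Y$ and that its axis satisfies \eqref{eq:wrap}. Choose a cut system that is taut for $b$, and let $A\subset S$ be the axis of $b$. Give $Y$ a hyperbolic metric with geodesic boundary. This identifies $\partial S=\partial H$ with a Cantor set in a circle. The endpoint pairs of its gaps are exactly the pairs of ends of the translates of $A$, and the stabilizer of $A$ is $\langle b\rangle$.

An edge $e$ of $S$ divides $\partial S$ into two compact sets $U$ and $U'$. They alternate around the circle in finitely many blocks, say $k$ blocks each. Then $e$ lies on exactly $2k$ translates of $A$.

We claim that $k=1$. Otherwise color one block of $U$ red and the other blocks of $U$ blue. No gap joins a red point to a blue point. The \emph{shadow} of a vertex on the $U$-side of $e$ is the set of ends reached from $e$ through that vertex. By compactness only finitely many shadows contain both colors. Let $P$ be a vertex farthest from $e$ with such a shadow. The edges leading away from $e$ at $P$ then each lead to a single color, and both colors occur. By (W1) or (W2), the graph $W(P)$ stays connected when we delete the side facing $e$. So some translate of $A$ has a red end and a blue end, a contradiction.

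Thus every edge of $S$ lies on exactly two translates of $A$, and $b$ has translation length $2(h+r)=N$ on $S$. By facts (a) and (b) in the proof of Lemma~\ref{lem:taut}, the axis $A$ contains a segment of length $N$ from a central tile $P_0$ to $cP_0$. Since $P_0$ has trivial stabilizer, $b^{\pm1}=c$. But $b$ is hyperbolic.
\end{proof}

\section{The global picture}\label{sec:global}

Let $(\eta:X\to\OO,[T'])$ be a special marking of a sufficiently large orbifold. Then $m\ge3$, so $\OO$ is hyperbolic. Write $\OO=E/G$, where $E$ is a copy of the hyperbolic plane. Since $\chi(X)=\deg(\eta)\chi(\OO)-d/m<0$, we may also choose a finite-area structure $X=\HH/H$.

The map $\eta$ lifts to an $\eta_*$-equivariant local homeomorphism $\delta:\HH\to E$. We orient the planes so that $\delta$ preserves orientation. As $0<d<m$, the element $\eta_*(c)$ is a nontrivial rotation. The map $\delta$ extends equivariantly to the cusps, sending $\infty$ to the unique fixed point of $\eta_*(c)$.

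\subsection{Walls}

Since $\OO$ is sufficiently large and has a cone point, a pants decomposition gives a nonempty union $\alpha$ of disjoint two-sided simple closed curves that cuts $\OO$ into pieces of the four kinds below. Mark two points on each curve, and join the marked points by disjoint arcs in each piece as indicated.
\begin{center}
\begin{tabular}{lll}
piece & arcs & complementary faces\\ \hline
pair of pants & three seams & two hexagons\\
annulus with one cone point & two spanning arcs & two quadrilaterals\\
M\"obius band & one spanning arc & one quadrilateral\\
disk with two cone points & one arc separating them & two bigons
\end{tabular}
\end{center}
The arcs form a union $\beta$ of disjoint simple closed curves. Each face of $\alpha\cup\beta$ contains at most one cone point, and each bigon contains one.

Give $\OO$ the square complex structure dual to $\alpha\cup\beta$, with the cone points among its vertices. Pull it back to $E$ and to $\HH\cup\{\text{cusps}\}$. Both complexes are simply connected, and each link is a line or a cycle of length at least four. So both are CAT(0) \cite[Chapter II.5]{BH}. We call their hyperplanes \emph{walls}. These are the lifts of the curves of $\alpha$ and $\beta$. Walls are properly embedded lines, and two of them meet at most once \cite{Sa}. The union of the walls is connected, and $\delta$ maps each wall homeomorphically onto a wall.

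Each wall $L\subset\HH$ is translated along itself by an element of $H$. The image of this element translates $\delta(L)$ and so has infinite order. The element is therefore hyperbolic, and $L$ has two endpoints on $\partial\HH$, neither of them a cusp. In particular $X$ contains a hyperbolic simple closed curve, so $2h+r\ge3$. By Lemma~\ref{lem:rigid}, all of Section~\ref{sec:cusp} now applies to $X$.

We say that two lines in $\HH$, walls or geodesics, \emph{cross} if their endpoints are linked. Two distinct walls meet if and only if they cross. Indeed, walls with a common endpoint are preserved by a common hyperbolic element, so they cannot meet exactly once.

The next proposition is where $d<m$ is needed.

\begin{proposition}\label{prop:walls}
Let $L\ne L'$ be walls of $\HH$ with $\delta(L)=\delta(L')$. Then every geodesic that crosses both $L$ and $L'$ wraps.
\end{proposition}

\begin{proof}
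Assume that $L$ and $L'$ lie over $\alpha$; the argument for $\beta$ is the same. We consider only walls over $\alpha$. They are disjoint, so they have a dual tree in each plane. The reduced path with first edge $L$ and last edge $L'$ maps to a path with a repeated edge, and this path must backtrack. So the reduced path contains consecutive walls $M\ne M'$ with $\delta(M)=\delta(M')$. A geodesic that crosses $L$ and $L'$ also crosses $M$ and $M'$.

Let $U$ be the complementary region between $M$ and $M'$. The edges of the square complex lying in $U$ form a connected, locally convex subcomplex, hence a tree $K$. Each boundary wall of $U$ is joined to a line in $K$ by a strip of half-squares. Orient the wall as part of $\partial U$, and give the line the parallel orientation. The two strips along an edge of $K$ induce opposite orientations on it. Hence the lines belonging to $M$ and $M'$ have distinct positive ends $\omega,\omega'\in\partial K$.

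The map $\delta$ takes $K$ into the corresponding tree in $E$, and takes these two oriented lines onto the same oriented line. So the image of the line from $\omega$ to $\omega'$ backtracks at some vertex $p$. As $\delta$ is a local homeomorphism on $\HH$, the vertex $p$ is a cusp, and we may assume $p=\infty$.

Let $k\ge1$ be the number of edge germs at $x$ whose edges miss $\alpha$. Number the edges of $K$ at $p$ from left to right as $e_j$, $j\in\mathbb Z$. Then
\[
ce_j=e_{j+kd},\qquad \delta(e_i)=\delta(e_j)\iff i\equiv j\pmod{km}.
\]
After shifting the indices and perhaps exchanging $M$ and $M'$, the ends $\omega$ and $\omega'$ are reached from $p$ through $e_0$ and $e_n$, where $n\ge km>kd$.

Consider the strip that meets $p$ between $e_0$ and $e_1$. Identify it with $\mathbb R\times[0,1]$, respecting the orientation of its wall $\mathbb R\times\{0\}$, so that $p=(0,1)$ and the stabilizer of the strip acts by horizontal translations. Define
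\[
\rho(t)=\bigl(-t,\,1/(1+t)\bigr),\qquad t>0 .
\]
This path runs from $p$ to the negative endpoint $\xi$ of the wall, which is not a cusp. It is disjoint from its horizontal translates, and all its other $H$-translates lie in other strips. So the geodesic from $\infty$ to $\xi$ crosses none of its translates.

The paths $\rho$ and $c\rho$ miss $K$ and the walls. The first leaves $p$ between $e_0$ and $e_1$, and the second between $e_{kd}$ and $e_{kd+1}$. So the branch of $K$ through $e_0$ lies to the left of $\rho$, and the branch through $e_n$ lies to the right of $c\rho$. The walls $M$ and $M'$ are joined to these branches by segments across their strips, arbitrarily far in the positive direction. Far enough out, these segments miss $\rho$ and $c\rho$, which run in the negative direction. So $M$ lies to the left of $\rho$ and $M'$ to the right of $c\rho$.

The endpoints of $M$ are therefore real numbers $\le\xi$, and those of $M'$ are real numbers $\ge\xi+1$. A geodesic that crosses both walls satisfies \eqref{eq:wrap}.
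\end{proof}

\begin{corollary}\label{cor:wrap}
If $g\in H$ has infinite order and $\eta_*(g)$ has finite order, then $g$ is parabolic or wraps.
\end{corollary}

\begin{proof}
Let $g$ be hyperbolic. Its axis crosses some wall $L$. Otherwise, since any two walls are joined by a chain of crossing walls, all endpoints of walls would lie in one of the two closed arcs bounded by the fixed points of $g$. This is impossible, as $H$-orbits are dense in $\partial\HH$. If $\eta_*(g)$ has order $n$, the axis crosses the distinct walls $L$ and $g^nL$, and these have the same image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:irr}}

\begin{lemma}\label{lem:order}
If $g$ is an entry of a tuple in $[T']$, then $g$ and $\eta_*(g)$ have the same order.
\end{lemma}

\begin{proof}
If $g$ has finite order, it fixes a point near which $\delta$ is injective, so $\eta_*$ is injective on $\langle g\rangle$. If $g$ has infinite order, so does $\eta_*(g)$, by Corollary~\ref{cor:wrap} and Proposition~\ref{prop:cusp}(i).
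\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
If $\eta_*(T')$ is reducible, then some tuple in $[T']$ has an entry in $\ker\eta_*$. By Lemma~\ref{lem:order} this entry is trivial, contrary to Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}

\begin{proof}
Let $(\eta_i:X_i\to\OO,[T_i'])$, $i=1,2$, represent the same class, and define $H_i$, $c_i$ and $\delta_i$ as above. After Nielsen moves we may assume $\eta_{1*}(T_1')=\eta_{2*}(T_2')$.

\smallskip
\emph{Step 1: the groups agree.} Apply the same moves to both tuples so that $T_1'$ has the form given in Lemma~\ref{lem:rigid}. Then $H_1$ is the free product of the cyclic groups generated by the entries of $T_1'$. Corresponding entries of $T_1'$ and $T_2'$ have the same order by Lemma~\ref{lem:order}, so a homomorphism $H_1\to H_2$ takes $T_1'$ to $T_2'$. It continues to do so after any simultaneous Nielsen moves. By symmetry it therefore has an inverse. We may thus write
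\[
H_1=H_2=H,\qquad T_1'=T_2',\qquad \eta_{1*}=\eta_{2*}.
\]

\emph{Step 2: the circles agree.} The element $c_2$ has infinite order and its image has finite order. By Corollary~\ref{cor:wrap} and Proposition~\ref{prop:cusp}(ii), it is parabolic for $X_1$. By symmetry the two actions of $H$ on $\HH$ have the same parabolic elements. An isomorphism between lattices in $\operatorname{Isom}(\HH)$ that matches their parabolic elements is induced by a homeomorphism of the circles at infinity \cite[Theorem 3.3]{Tu}. We use this to identify the two circles equivariantly. The two actions then have the same cusps. Moreover $\delta_1$ and $\delta_2$ agree on each cusp, since both send it to the point fixed by the image of its stabilizer.

\smallskip
\emph{Step 3: the walls agree.} We use the familiar description of curves by their intersections with a triangulation. Take a cut system of $X_1$ and divide each tile by diagonals into triangles, not necessarily equivariantly. This gives an ideal triangulation $\tau$ whose vertices are cusps. A parabolic element moves every tile, so no edge of $\tau$ crosses its image under such an element. A wrapping geodesic does, by \eqref{eq:wrap}. As crossing depends only on endpoints, no edge of $\tau$ wraps for either action.

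Fix a wall $\ell$ of $E$, and let $\mathcal W_i$ be the set of walls in $\delta_i^{-1}(\ell)$. By Proposition~\ref{prop:walls}, an edge $[p,p']$ of $\tau$ crosses at most one member of $\mathcal W_i$. Counting intersections modulo two, it crosses one exactly when $\ell$ separates $\delta_i(p)$ from $\delta_i(p')$. So the set $\mathcal E$ of crossed edges does not depend on $i$.

A wall crosses either no side or two sides of a triangle, so no triangle has sides crossed by two different members of $\mathcal W_i$. The members of $\mathcal W_i$ thus correspond bijectively to the maximal chains in $\mathcal E$ in which consecutive edges share a triangle. Each chain is bi-infinite and converges to the endpoints of its wall. Hence for every wall $L$ of the first marking there is a unique wall $L^*$ of the second with the same endpoints and the same image in $E$. The map $L\mapsto L^*$ is an equivariant bijection.

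\smallskip
\emph{Step 4: the covers agree.} On each wall $L$ put $f=(\delta_2|_{L^*})^{-1}\circ\delta_1$. If distinct walls $L$ and $M$ meet, then they cross, so $L^*$ and $M^*$ meet as well. Both intersection points lie over the unique point of $\delta_1(L)\cap\delta_1(M)$, so the two definitions of $f$ agree. By symmetry $f$ is an equivariant homeomorphism between the two unions of walls, and $\delta_2f=\delta_1$. It descends to an isomorphism between the two covers of the graph $\alpha\cup\beta$.

This graph is a deformation retract of the complement in $\OO$ of the vertices of the square complex. Over that complement $\eta_1$ and $\eta_2$ are finite coverings. So the isomorphism extends to these coverings, and then across their punctures. It preserves local degrees, and hence the orders of cone points. It also matches the punctures of $X_1$ and $X_2$, as these are the only places where the local degree fails to divide the order of the image point.

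We obtain an orbifold homeomorphism $\varphi:X_1\to X_2$ with $\eta_2\varphi=\eta_1$. Since the union of the walls is connected, a lift of $\varphi$ extends the equivariant map $f$. So $\varphi_*$ is the identity of $H$, and $\varphi_*(T_1')=T_2'$.
\end{proof}

\end{document}
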